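\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\PALM}{\mathrm{PALM}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Assortment optimization under the perception-adjusted Luce model:\\ mixed orders, constraints and complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the perception-adjusted Luce model (PALM), consumers inspect $k$ levels of products one after another. \citet{BST} recently proved that a continuous refinement of the assortment problem under the PALM is exact. Hence one revenue threshold per level is optimal, and the problem is solvable in polynomial time for fixed $k$. Their theorem assumes that all consumers inspect the levels in the same order and that every assortment is feasible. We prove that the refinement is exact for every distribution over orders and for arbitrary constraints within each level, provided a level may be left empty. This yields an exact algorithm under cardinality constraints for fixed $k$. We then settle the complexity of the original problem when $k$ is part of the input. It is NP-hard even with one product per level, and under the Exponential Time Hypothesis the exponent of the running time must grow linearly with $k$. On the other hand, it has a fully polynomial-time approximation scheme, also under cardinality and shelf-space constraints. For mixed orders no such scheme exists unless $\mathrm{P}=\mathrm{NP}$, but a single revenue threshold earns a fraction $1-(1-1/k)^k$ of the optimum, and this constant is tight.
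\end{abstract}

\section{Introduction}

A firm facing the assortment problem must decide which of its $n$ products to offer so that its expected revenue is as large as possible. Under the multinomial logit (MNL) model the answer is a threshold rule: offer the products whose revenue is high enough \citep{TvR}. For a richer choice model, one would like to know how much of this structure remains and whether what remains leads to an efficient algorithm.

The \emph{perception-adjusted Luce model} (PALM) of \citet{EST} extends the MNL by dividing the products into levels that the consumer inspects in sequence. It can describe the attraction effect and choice overload, which random utility models cannot. \citet{FBV} showed that, with two levels, it is optimal to apply a separate revenue threshold to each level, and they conjectured the same for any number $k$ of levels. \citet{BST} proved this conjecture by showing that a continuous refinement of the problem has an integral optimum. Trying all thresholds takes $n^{O(k)}$ time.

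This leaves three questions. The first is the complexity of the problem when $k$ is not fixed. With one product per level, for example, every assortment is a threshold assortment, and the theorem does not shorten the search. The other two were raised by \citet{BST}: what happens under cardinality and shelf-space constraints, and whether the refinement stays exact under some form of consumer heterogeneity.

In this paper we address all three. We allow the order in which the levels are inspected to vary across consumers, as when shoppers walk through the same aisles along different routes, and call the resulting model the \emph{mixed PALM}. Our main theorem (Theorem~\ref{thm:main}) shows that the refinement is exact for the mixed PALM, even when each level has its own family of admissible subsets. As a consequence, cardinality-constrained problems can be solved with $n^{O(k)}$ revenue evaluations. We next show that an exponent linear in $k$ is necessary under the Exponential Time Hypothesis (ETH), and that the problem is NP-hard for unbounded $k$, already for the unconstrained PALM (Theorem~\ref{thm:hard}). Finally, we give a fully polynomial-time approximation scheme (FPTAS) for the PALM with any number of levels, under cardinality and shelf-space constraints (Theorem~\ref{thm:fptas}).

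\subsection{Related literature}
We first describe the work on random utility models (RUMs) whose techniques we use, and then the work on the PALM and its neighbors.

\paragraph{Related results: logit models within the RUM class}
\citet{RSS} solved the cardinality-constrained MNL problem by ranking products according to utility times the excess of revenue over a threshold. \citet{GT} used such candidate sets within each nest of a nested logit model, and we use them within each level. \citet{DGZ} showed that a shelf-space constraint makes even the MNL problem NP-hard. They obtained approximation schemes by guessing aggregate quantities and running a knapsack-type dynamic program, and our FPTAS follows this pattern. Sequential logit models in which the firm assigns products to stages were studied by \citet{LMT} and \citet{Gao}. Under the PALM that assignment is given.

The refined assortment problem is due to \citet{BFG}. They showed that refinement gains nothing under the MNL, whereas under a mixture of $m$ MNL models it can multiply the revenue by a factor approaching $\min\{m,n\}$. Thus exactness is in general lost by mixing. The ordinary problem is also NP-hard for two MNL segments \citep{RSTT}. Like that reduction, ours encodes a number problem in the peak of a concave function.

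\paragraph{Related results: models that violate regularity}
The closest work is \citet{BST}. From it we take the use of the refinement, the plan of excluding fractional optima by a second-order condition, and the treatment of two boundary cases. Their curvature computation uses optimality conditions for a single order. In a mixture these conditions hold only on average, so a different argument is needed. \citet{BJ} gave tight guarantees for a single revenue threshold under regular choice models. Those guarantees do not apply to the PALM, and they can fail badly without regularity \citep{BV}. We know of no earlier hardness result for the unconstrained PALM, and of no approximation scheme for an unbounded number of levels.

\subsection{Paper outline and proof strategy}
Section~\ref{sec:model} defines the mixed PALM and its constrained refinement. Section~\ref{sec:integrality} proves the main theorem. The proof rests on the fact that the no-purchase probability does not depend on the order. After dividing by this probability, a monotonicity argument shows that every marginal revenue at an optimum exceeds the optimal value. A single first-order condition, taken at the level of smallest marginal revenue, then forces positive curvature in every fractional coordinate. Section~\ref{sec:hard} exploits the opposite phenomenon: when many levels change together the curvature can be negative, which lets us encode \textsc{Subset Sum}. Section~\ref{sec:approx} contains the approximation results, and Section~\ref{sec:conclusion} lists the questions that remain.

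\section{Assortment Optimization under the Mixed PALM}\label{sec:model}

This section sets up the traditional and the refined problem, and explains how an integral solution of the second gives a threshold solution of the first.

\subsection{Traditional assortment optimization}

A set $X$ of $n$ products is partitioned into nonempty levels $X_1,\dots,X_k$. Product $g$ has utility $u_g>0$ and revenue $r_g\ge0$, and the outside option has utility $z\ge0$. Write $[k]=\{1,\dots,k\}$ and, for $T\subseteq X$,
\[
 u(T)=\sum_{g\in T}u_g,\qquad a(T)=\sum_{g\in T}u_gr_g .
\]
For an assortment $S\subseteq X$, put $S_i=S\cap X_i$, $x_i=u(S_i)$ and $D=D(x)=z+\sum_ix_i$.

\begin{definition}[Mixed PALM]
A consumer draws a linear order of $[k]$ from a given distribution and inspects the levels in that order. On reaching level $i$, she buys $g\in S_i$ with probability $u_g/D$ and continues with probability $1-x_i/D$. The \emph{PALM} is the case of a deterministic order.
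\end{definition}

Let $H_i\subseteq[k]\setminus\{i\}$ be the random set of levels that precede $i$. The expected revenue of $S\neq\emptyset$ is
\begin{equation}\label{eq:rev}
 \Rev^{\PALM}(S)=\Ex\sum_{i=1}^k\frac{a(S_i)}{D}\prod_{h\in H_i}\Bigl(1-\frac{x_h}{D}\Bigr),
\end{equation}
and $\Rev^{\PALM}(\emptyset)=0$. For every order, telescoping gives
\begin{equation}\label{eq:telescope}
 \sum_{i=1}^k\frac{x_i}{D}\prod_{h\in H_i}\Bigl(1-\frac{x_h}{D}\Bigr)=1-p(x),
 \qquad\text{where}\quad p(x)=\prod_{h=1}^k\Bigl(1-\frac{x_h}{D}\Bigr).
\end{equation}

The \emph{assortment problem} is to maximize \eqref{eq:rev} over a family $\cF$ of feasible assortments. We call $\cF$ \emph{separable} if $\cF=\{S:S_i\in\cF_i\text{ for all }i\}$, where each $\cF_i$ is an arbitrary family of subsets of $X_i$ that contains $\emptyset$. An assortment is \emph{revenue-ordered by level} if there are thresholds $\tau_i$ with $S_i=\{g\in X_i:r_g\ge\tau_i\}$. It is \emph{revenue-ordered} if the thresholds can be taken equal. In algorithmic statements all data are rational, and the orders of positive probability are listed explicitly.

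\subsection{Refined assortment optimization}

Let $\cF$ be separable and let $U_i=\max\{u(T):T\in\cF_i\}$. Define $A_i:[0,U_i]\to\mathbb{R}_+$ as the upper boundary of the polygon
\[
 \operatorname{conv}\{(u(T),a(T)):T\in\cF_i\}.
\]
The function $A_i$ is concave and piecewise linear, with $A_i(0)=0$. The \emph{refined problem} is to maximize
\begin{equation}\label{eq:refined}
 \Rev(x)=\Ex\sum_{i=1}^k\frac{A_i(x_i)}{D}\prod_{h\in H_i}\Bigl(1-\frac{x_h}{D}\Bigr)
 \qquad\text{over }x\in\prod_{i=1}^k[0,U_i],
\end{equation}
where $\Rev(0)=0$. Equivalently, the firm may multiply the product utilities, coordinate by coordinate, by any convex combination of indicator vectors of feasible assortments.

Let $\cB_i$ consist of $0$, $U_i$ and the breakpoints of $A_i$. A point $x$ is \emph{utility-integral} if $x_i\in\cB_i$ for all $i$, and level $i$ is \emph{active} if $x_i>0$. For a deterministic order and no constraints, these notions are those of \citet{BST}, whose main result reads as follows.

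\begin{theorem}[\citealp{BST}]\label{thm:BST}
For the PALM with $\cF=2^X$, the refined problem has a utility-integral optimal solution.
\end{theorem}

For a deterministic order, separable constraints can be reduced to Theorem~\ref{thm:BST} by treating the increasing pieces of $A_i$ as products. This reduction does not handle mixed orders. Our proof covers both extensions at once and does not use Theorem~\ref{thm:BST}.

\subsection{From refined integrality to threshold assortments}

\begin{proposition}\label{prop:threshold}
Let $\cF$ be separable and let $x^*$ be a utility-integral optimum of \eqref{eq:refined}. There are nonempty open intervals $I_1,\dots,I_k$ with the following property. If $\tau_i\in I_i$ and $S_i$ maximizes $\sum_{g\in T}u_g(r_g-\tau_i)$ over $T\in\cF_i$ for every $i$, then $S=\bigcup_iS_i$ is an optimal assortment and $\Rev^{\PALM}(S)=\Rev(x^*)$.
\end{proposition}

\begin{proof}
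Since $a(T)\le A_i(u(T))$ for $T\in\cF_i$, no feasible assortment earns more than $\Rev(x^*)$. Let $I_i$ be the open interval between the right and left slopes of $A_i$ at $x_i^*$, where the left slope at $0$ is $+\infty$ and the right slope at $U_i$ is $-\infty$. It is nonempty because $x_i^*\in\cB_i$. For $\tau_i\in I_i$, the point $(x_i^*,A_i(x_i^*))$ is the only maximizer of $(u,a)\mapsto a-\tau_iu$ on the polygon. Hence it equals $(u(S_i),a(S_i))$, and $S$ attains the upper bound.
\end{proof}

Without constraints one may take $S_i=\{g\in X_i:r_g\ge\tau_i\}$, which gives an optimum that is revenue-ordered by level.

\section{Utility-Integrality under Mixed Orders and Constraints}\label{sec:integrality}

\begin{theorem}[Utility-integrality for the mixed PALM]\label{thm:main}
Let $k\ge1$ and $z\ge0$. For every distribution over orders and every separable family $\cF$, the refined problem \eqref{eq:refined} has a utility-integral optimal solution. In particular, the refined and the traditional problem have the same value, and without constraints some optimal assortment is revenue-ordered by level.
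\end{theorem}

Subsection~\ref{ss:optima} treats the principal case, in which $z>0$ and at least two levels are active. Subsection~\ref{ss:proof} completes the proof, and Subsection~\ref{ss:coupled} applies the theorem to constraints that couple the levels.

\subsection{Optima with at least two active levels}\label{ss:optima}

For an active level $i$, let $P_i$ denote the left slope of $A_i$ at $x_i$.

\begin{lemma}\label{lem:margin}
Let $z>0$, and let $x$ be a global maximizer of \eqref{eq:refined} with value $\rho>0$ and at least two active levels. Then $P_i>\rho$ for every active level $i$.
\end{lemma}

\begin{proof}
For a feasible point $y$, define the positive random variable
\[
 W_i(y)=D(y)\prod_{h\notin H_i}\Bigl(1-\frac{y_h}{D(y)}\Bigr).
\]
By \eqref{eq:telescope},
\begin{equation}\label{eq:normalized}
 \frac{\Rev(y)-\rho}{p(y)}=\sum_{i=1}^k\bigl(A_i(y_i)-\rho y_i\bigr)\,\Ex\frac1{W_i(y)}-\rho .
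\end{equation}

We claim that $W_i$ is nondecreasing in each $y_\ell$, and strictly increasing when $\ell\ne i$ and $y_i>0$. If $\ell\in H_i$, then $D(y)$ increases strictly and no other factor decreases. If $\ell\notin H_i$, write
\[
 W_i(y)=\bigl(D(y)-y_\ell\bigr)\prod_{h\notin H_i,\ h\ne\ell}\Bigl(1-\frac{y_h}{D(y)}\Bigr).
\]
The first factor does not depend on $y_\ell$ and the others are nondecreasing. When $\ell\neq i$ and $y_i>0$, the factor with $h=i$ is present and increases strictly. This proves the claim.

Let $G_i\ge0$ be the maximum of $A_i(t)-\rho t$ on $[0,x_i]$, and let $\hat x_i$ be its smallest maximizer. Note that $G_i>0$ if and only if $\hat x_i>0$. Since $A_i$ is piecewise linear, the lemma follows once we show that $\hat x=x$.

Suppose that $\hat x\ne x$. Then there are levels $i\ne\ell$ with $\hat x_i>0$ and $\hat x_\ell<x_\ell$. Indeed, \eqref{eq:normalized} vanishes at $y=x$, so some level $i$ has $\hat x_i>0$. If all other coordinates of $\hat x$ and $x$ agree, then $\hat x_i<x_i$ and a second active level $i'$ has $\hat x_{i'}>0$, so the pair $(i',i)$ works. For such a pair $(i,\ell)$, the claim gives $W_i(\hat x)<W_i(x)$ for every order. It also gives $W_h(\hat x)\le W_h(x)$ for all $h$. Therefore
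\[
 \sum_hG_h\,\Ex\frac1{W_h(\hat x)}
 >\sum_hG_h\,\Ex\frac1{W_h(x)}
 \ge\sum_h\bigl(A_h(x_h)-\rho x_h\bigr)\,\Ex\frac1{W_h(x)}=\rho .
\]
By \eqref{eq:normalized} this means $\Rev(\hat x)>\rho$, a contradiction.
\end{proof}

For the rest of this subsection assume $z>0$, $x>0$, and
\[
 m:=\min_iP_i>\rho:=\Rev(x)>0.
\]
Fix a level $\ell$ with $P_\ell=m$, and put
\[
 q_i=\frac{x_i}{D},\qquad \sigma_i=\frac{q_i}{1-q_i},\qquad p=p(x),\qquad E_i=\frac{A_i(x_i)-mx_i}{D}.
\]
Concavity gives $A_i(x_i)\ge P_ix_i$, so $E_i\ge0$. For $H\subseteq[k]$ define
\[
 c(H)=\prod_{h\in H}(1-q_h),\qquad
 \lambda_H=\frac{c(H)}{mp}\sum_{i=1}^kE_i\Pr(H_i=H)\ge0 .
\]
By \eqref{eq:telescope},
\begin{equation}\label{eq:baseline}
 \Rev(x)-m=\Ex\sum_iE_i\,c(H_i)-mp ,
\end{equation}
and hence
\begin{equation}\label{eq:mass}
 \sum_H\lambda_H=1-\Delta,\qquad\text{where}\quad \Delta=\frac{m-\rho}{mp}>0 .
\end{equation}
Finally, let
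\[
 \beta(H)=1-\sum_{h\in H}\sigma_h,\qquad
 \gamma(H)=\sum_{h\in H}\sigma_h-\sum_{\substack{h,h'\in H\\ h<h'}}\sigma_h\sigma_{h'} .
\]
We abbreviate $H\setminus\{j\}$ to $H-j$.

\begin{lemma}\label{lem:conditions}
If $x$ is a local maximizer of \eqref{eq:refined}, then
\begin{equation}\label{eq:first}
 \beta([k]-\ell)\ge\sum_H\lambda_H\bigl(\beta(H-\ell)+\one_{\ell\in H}\bigr).
\end{equation}
If in addition $x_j\notin\cB_j$, then
\begin{equation}\label{eq:second}
 \Gamma_j:=\gamma([k]-j)-\sum_H\lambda_H\bigl(\gamma(H-j)-\one_{j\in H}\,\beta(H-j)\bigr)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
For any level $j$, let $x(t)$ be obtained from $x$ by adding $tD/(1-t)$ to $x_j$. For small $t\le0$, this point is feasible and $A_j$ changes with slope $P_j$. If $x_j\notin\cB_j$, the same holds for small $t>0$.

The denominator at $x(t)$ is $D/(1-t)$. So $1-q_h$ is multiplied by $1+t\sigma_h$ for $h\ne j$, and $1-q_j$ is multiplied by $1-t$. Thus $c(H)$ is multiplied by
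\[
 f_H(t)=(1-t)^{\one_{j\in H}}\prod_{h\in H-j}(1+t\sigma_h).
\]
With $m$ held fixed, $E_i$ becomes $(1-t)E_i+\one_{i=j}(P_j-m)t$. Identity \eqref{eq:baseline}, applied at $x(t)$, now gives
\begin{equation}\label{eq:path}
 \frac{\Rev(x(t))-m}{mp}
 =\sum_H\lambda_H(1-t)f_H(t)-f_{[k]}(t)
 +\frac{P_j-m}{mp}\;t\;\Ex\bigl[c(H_j)f_{H_j}(t)\bigr].
\end{equation}
Expanding the products, we get
\begin{align*}
 f_{[k]}(t)&=1-\beta([k]-j)\,t-\gamma([k]-j)\,t^2+O(t^3),\\
 (1-t)f_H(t)&=1-\bigl(\beta(H-j)+\one_{j\in H}\bigr)t
 -\bigl(\gamma(H-j)-\one_{j\in H}\,\beta(H-j)\bigr)t^2+O(t^3).
\end{align*}

Take $j=\ell$. The last term of \eqref{eq:path} vanishes. Since small negative $t$ is feasible, the coefficient of $t$ in \eqref{eq:path} is nonnegative, which is \eqref{eq:first}.

Now take $j$ with $x_j\notin\cB_j$. Then $t=0$ is an interior local maximum of \eqref{eq:path}, so the coefficient of $t^2$ is nonpositive. The last term is a polynomial with nonnegative coefficients, because $P_j\ge m$ and $j\notin H_j$. The other terms contribute $\Gamma_j$ to the coefficient of $t^2$. This proves \eqref{eq:second}.
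\end{proof}

The distribution over orders enters these two conditions only through the weights $\lambda_H$. We now show that the conditions are incompatible for any nonnegative weights whose sum is less than one.

\begin{proposition}\label{prop:integral}
Let $z>0$. Every global maximizer of \eqref{eq:refined} with positive value and at least two active levels is utility-integral.
\end{proposition}

\begin{proof}
Remove the inactive levels and restrict each order to the remaining ones. The point stays a global maximizer with the same value, so we may assume $x>0$ and $k\ge2$. By Lemma~\ref{lem:margin} we have $m>\rho$, so \eqref{eq:mass} and Lemma~\ref{lem:conditions} apply.

The set function $\beta$ is decreasing. Hence \eqref{eq:first} and \eqref{eq:mass} give $\beta([k]-\ell)\ge(1-\Delta)\beta([k]-\ell)$, that is, $\beta([k]-\ell)\ge0$. So $\beta$ is nonnegative on all subsets of $[k]-\ell$. Moreover,
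\begin{equation}\label{eq:increment}
 \gamma(H\cup\{h\})=\gamma(H)+\sigma_h\beta(H)\qquad(h\notin H).
\end{equation}
It follows that $\gamma$ is nondecreasing on the subsets of $[k]-\ell$. It is positive on the nonempty ones, because $\gamma(\{h\})=\sigma_h>0$.

Suppose that $x_j\notin\cB_j$. We show that $\Gamma_j>0$, contrary to \eqref{eq:second}.

If $j=\ell$, then $\gamma(H-j)-\one_{j\in H}\beta(H-j)\le\gamma([k]-j)$ for every $H$. Since $k\ge2$, we get $\Gamma_j\ge\Delta\,\gamma([k]-j)>0$.

If $j\ne\ell$, let $K=[k]\setminus\{j,\ell\}$ and write $H'=H\cap K$. By \eqref{eq:increment}, $\gamma([k]-j)=\gamma(K)+\sigma_\ell\beta(K)$, and
\begin{align*}
 \gamma(H-j)-\one_{j\in H}\,\beta(H-j)
 &=\gamma(H')+\one_{\ell\in H}\,\sigma_\ell\beta(H')-\one_{j\in H}\bigl(\beta(H')-\one_{\ell\in H}\,\sigma_\ell\bigr)\\
 &\le\gamma(K)+\sigma_\ell\bigl(\beta(H')+\one_{\ell\in H}\bigr),
\end{align*}
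where we used $\beta(H')\ge0$ and $\gamma(H')\le\gamma(K)$. Consequently,
\[
 \Gamma_j\ge\Delta\,\gamma(K)+\sigma_\ell\Bigl[\beta(K)-\sum_H\lambda_H\bigl(\beta(H')+\one_{\ell\in H}\bigr)\Bigr].
\]
In \eqref{eq:first} we have $\beta([k]-\ell)=\beta(K)-\sigma_j$ and $\beta(H-\ell)\ge\beta(H')-\sigma_j$. So the bracket is at least $\sigma_j-(1-\Delta)\sigma_j=\Delta\sigma_j$. Hence $\Gamma_j\ge\Delta\sigma_j\sigma_\ell>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

The cases not covered by Proposition~\ref{prop:integral} are handled as in \citet{BST}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Rev$ vanishes identically, take $x=0$. Assume that it does not.

Let $z=0$, and let $P^*$ be the largest initial slope of the functions $A_i$. Then $A_i(x_i)\le P^*x_i$, and \eqref{eq:telescope} gives $\Rev(x)\le P^*$. Equality holds at the utility-integral point that uses one complete initial piece of slope $P^*$ and no other level.

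Let $z>0$. By compactness there is a global maximizer $x$, and its value is positive. If it has two or more active levels, Proposition~\ref{prop:integral} applies. If $i$ is its only active level, the objective along that coordinate is $A_i(x_i)/(z+x_i)$. On each linear piece of $A_i$ this is a ratio of affine functions, hence monotone. So $x_i$ can be moved to an end of its piece without loss.

The remaining assertions follow from Proposition~\ref{prop:threshold}.
\end{proof}

\subsection{Constraints that couple the levels}\label{ss:coupled}

\begin{corollary}\label{cor:coupled}
The following hold for the mixed PALM.
\begin{enumerate}
\item[(a)] Let $\cF$ be closed under taking subsets, and let $S^*$ be any optimal assortment. For every level $i$ there is a threshold $\tau_i$ such that $S_i^*$ maximizes $\sum_{g\in T}u_g(r_g-\tau_i)$ over all $T\subseteq X_i$ with $T\cup(S^*\setminus X_i)\in\cF$.
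\item[(b)] Under constraints $|S|\le C$ and $|S_i|\le C_i$ for $i\in[k]$, an optimal assortment can be found by generating and evaluating $n^{O(k)}$ candidates.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) If $S_i^*=\emptyset$, take $\tau_i$ large. Otherwise, let $\cF_i$ be the family of sets $T$ in the statement, and let $\cF_h=\{\emptyset,S_h^*\}$ for $h\ne i$. The resulting separable family lies in $\cF$ and contains $S^*$. By Theorem~\ref{thm:main}, its refined value is $\Rev^{\PALM}(S^*)$. The coefficient of $a(S_i^*)$ in \eqref{eq:rev} is positive, so we must have $a(S_i^*)=A_i(u(S_i^*))$. Take for $\tau_i$ the left slope of $A_i$ at $u(S_i^*)$.

(b) Let $S^*$ be optimal, and put $\cF_i=\{T\subseteq X_i:|T|\le|S_i^*|\}$. Again this separable family is feasible and contains $S^*$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:threshold}, an optimum is obtained by ranking each $X_i$ by decreasing $u_g(r_g-\tau_i)$ and taking a suitable initial segment. Here $\tau_i$ is any point of an open interval, so we may assume that no two distinct lines $\tau\mapsto u_g(r_g-\tau)$ cross at $\tau_i$. The crossing points cut the real line into $O(n^2)$ intervals, each with one ranking once ties between identical lines are broken by index. This leaves $O(n^3)$ candidates per level, and it suffices to try all feasible combinations.
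\end{proof}

\section{Hardness with Many Levels}\label{sec:hard}

The next theorem shows that the enumeration of thresholds cannot be replaced by a polynomial-time algorithm unless $\mathrm{P}=\mathrm{NP}$. We write $|I|$ for the encoding length of an instance.

\begin{theorem}[Complexity of the unconstrained problem]\label{thm:hard}
Let $\cF=2^X$.
\begin{enumerate}
\item[(a)] The assortment problem under the PALM is NP-hard, even with one product per level.
\item[(b)] Under the ETH there is a constant $c>0$ such that, for every sufficiently large fixed $k$, the assortment problem under the $k$-level PALM cannot be solved in time $O(|I|^{ck})$.
\item[(c)] Unless $\mathrm{P}=\mathrm{NP}$, the assortment problem under the mixed PALM has no FPTAS, even with one product per level.
\end{enumerate}
\end{theorem}

All three parts use one construction.

\subsection{Encoding a sum in the revenue}

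Let $L_1,\dots,L_d$ be finite sets of nonnegative integers, each containing $0$ and a positive element. Let $M$ be a positive integer, the \emph{target}. Put
\[
 B=\max\Bigl\{M,\sum_i\max L_i\Bigr\},\qquad \delta=\frac1{100B^3},\qquad \theta=\delta M .
\]
We build a PALM with $z=4/5$ and levels $0,1,\dots,d$, inspected in this order. Level $0$ holds one product, the \emph{anchor}, with utility $1/5$ and revenue $4$. For $i\ge1$, level $i$ holds one product for each pair $v<v'$ of consecutive elements of $L_i$. That product has
\[
 \text{utility }\ \delta(v'-v)\qquad\text{and}\qquad\text{revenue }\ 1+\tfrac{\delta}{2}(M-v-v').
\]
These revenues lie in $(0,2)$ and decrease strictly along $L_i$. The threshold subsets of level $i$ therefore correspond to the elements $v_i\in L_i$. By telescoping, the subset corresponding to $v_i$ has
\begin{equation}\label{eq:gadget}
 x_i=\delta v_i,\qquad a(S_i)=x_i+\tfrac12x_i(\theta-x_i).
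\end{equation}
For $v\in\prod_iL_i$, let $S(v)$ consist of these subsets and the anchor.

\begin{lemma}\label{lem:gadget}
Every assortment without the anchor earns at most $1/40$. For every $v\in\prod_iL_i$,
\[
 \Bigl|\,5\,\Rev^{\PALM}(S(v))-4-\theta^2+\delta^2\Bigl(\sum_iv_i-M\Bigr)^2\Bigr|\le\frac{\delta^2}{4}.
\]
\end{lemma}

\begin{proof}
Let $\eta=\delta B\le1/100$. Levels $1,\dots,d$ have total utility at most $\eta$. Without the anchor, the revenue is therefore at most $2\eta/z\le1/40$.

For $S(v)$, put $y=\sum_{i\ge1}x_i$ and $\xi=\sum_{1\le h<i}x_hx_i\le y^2/2$. Then $D=1+y$ and $0\le y,\theta\le\eta$. Let $c_i=\prod_{1\le h<i}(1-x_h/D)$. By \eqref{eq:gadget}, the expected revenue from a consumer who passes the anchor is
\[
 V=\Bigl[1-\prod_{i\ge1}\Bigl(1-\frac{x_i}{D}\Bigr)\Bigr]+\sum_{i\ge1}\frac{c_i}{D}\cdot\frac{x_i(\theta-x_i)}{2}.
\]
By the Bonferroni inequalities, the bracket is within $\eta^3/6$ of $y/D-\xi/D^2$. In turn, $|y/D-(y-y^2)|\le\eta^3$ and $|\xi/D^2-\xi|\le\eta^3$. Since $1-2\eta\le c_i/D\le1$, replacing each $c_i/D$ by $1$ changes the last sum by at most $\eta^3$. Using $\xi+\frac12\sum_{i\ge1}x_i^2=\frac12y^2$, we obtain
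\[
 V=y+\tfrac12\theta y-\tfrac32y^2+\zeta,\qquad|\zeta|\le4\eta^3 .
\]
The revenue of $S(v)$ is $R=\frac{4}{5D}+\bigl(1-\frac1{5D}\bigr)V$. Hence
\[
 D(5R-4)=-4y+(4+5y)V=\theta^2-(y-\theta)^2+\tfrac52y^2(\theta-3y)+(4+5y)\zeta .
\]
The last two terms have total absolute value at most $24\eta^3$. Also $|\theta^2-(y-\theta)^2|\le\eta^2$, so division by $D$ changes this quantity by at most $\eta^3$. Thus $5R-4$ is within $25\eta^3=\delta^2/4$ of $\theta^2-(y-\theta)^2$, as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The anchor alone earns $4/5$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:gadget}, some $S(v)$ is therefore optimal. Furthermore,
\begin{equation}\label{eq:gap}
 5\,\Rev^{\PALM}(S(v))-4-\theta^2\quad
 \begin{cases}
 \ge-\delta^2/4&\text{if }\sum_iv_i=M,\\
 \le-3\delta^2/4&\text{otherwise.}
 \end{cases}
\end{equation}
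So the optimal revenue determines whether $M\in L_1+\dots+L_d$.

(a) \textsc{Subset Sum} asks whether some of the positive integers $b_1,\dots,b_N$ add up to $M$. It is NP-complete \citep{GJ}. Take $d=N$ and $L_i=\{0,b_i\}$. The construction takes polynomial time and has one product per level.

(b) Under the ETH there is $c_0>0$ such that \textsc{Subset Sum} with $N$ numbers of $O(N)$ bits cannot be solved in time $O(2^{c_0N})$. This standard fact follows from the sparsification lemma of \citet{IPZ} and the textbook reduction from 3-SAT, in which both the number of integers and their length are linear in the number of variables and clauses.

Fix $k\ge2$ and let $d=k-1$. Extending the two-list splitting of \citet{HS}, divide the numbers into $d$ nonempty groups of size at most $\lceil N/d\rceil$, and let $L_i$ be the set of subset sums of group $i$. The resulting $k$-level instance has length $2^{N/d}N^{O(1)}$ and is built within such time. Since $k/d\le2$, an $O(|I|^{ck})$ algorithm would solve \textsc{Subset Sum} in time $2^{N\max\{1/d,\,2c\}}N^{O(1)}$. This is impossible for $c=c_0/3$ and $d>1/c_0$.

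(c) We reduce from the NP-complete problem of deciding whether a graph on $N\ge2$ vertices has a clique of size $M\le N$ \citep{GJ}. Take $L_i=\{0,1\}$ for each vertex $i$. Then $B=N$, and all vertex products have utility $\delta$ and a common revenue $r<2$.

Let $\cQ$ be the list containing every edge, as a pair of vertices, and $N-\deg(i)$ copies of $\{i\}$ for each vertex $i$. Every vertex lies in exactly $N$ members of $\cQ$, and $|\cQ|\le N^2$. Put $\omega=\delta^2/100$. With probability $1-\omega$, the consumer uses the original order. With probability $\omega$, she draws $Q$ uniformly from $\cQ$ and inspects the vertices of $Q$, then the anchor, and then the other vertices, taking each group in index order.

All product revenues lie in $[0,4]$, so this mixing changes the revenue of any assortment by at most $4\omega$. By Lemma~\ref{lem:gadget} and \eqref{eq:gap}, every assortment made of the anchor and $M$ vertices beats every assortment of any other form by at least $\delta^2/10-8\omega=\delta^2/50$.

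Consider the anchor together with a set $K$ of $M$ vertices. The quantities $D=1+\theta$, $q=\delta/D$ and the no-purchase probability $p$ do not depend on $K$ or on the order. The revenue is
\[
 r(1-p)+\frac{4-r}{5D}\Bigl(1-\omega+\frac{\omega}{|\cQ|}\sum_{Q\in\cQ}(1-q)^{|K\cap Q|}\Bigr).
\]
The sum equals $|\cQ|-qNM+q^2e(K)$, where $e(K)$ is the number of edges inside $K$. So the revenue is an increasing affine function of $e(K)$, with slope at least $N^{-O(1)}$. An FPTAS run with a suitable accuracy $N^{-O(1)}$ would thus find a set of $M$ vertices with the most edges, in polynomial time.
\end{proof}

\section{Approximation for Any Number of Levels}\label{sec:approx}

By Theorem~\ref{thm:hard}, the next result cannot be improved to an exact algorithm, or extended to mixed orders, unless $\mathrm{P}=\mathrm{NP}$. Each product $g$ now also has a size $w_g\ge0$.

\begin{theorem}[FPTAS for the PALM]\label{thm:fptas}
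Consider the PALM with $\cF=\{S:|S|\le C,\ \sum_{g\in S}w_g\le\bar w\}$. For every $\varepsilon\in(0,1)$, a feasible assortment that earns at least $1-\varepsilon$ times the optimum can be found in time polynomial in $|I|$ and $1/\varepsilon$, where $k$ is part of the input. Without constraints, $O(n^3\varepsilon^{-2}\log(n+1))$ arithmetic and rounding operations suffice.
\end{theorem}

We control the rounding errors through a comparison with the MNL model. The same comparison determines the worst-case performance of a single threshold.

\subsection{Comparison with the MNL model}

\begin{proposition}\label{prop:mnl}
Consider the mixed PALM with a family $\cF$ closed under taking subsets, and let $\rho$ be the optimal revenue. Let $S^0\in\cF$ maximize the MNL revenue $a(S)/(z+u(S))$, and let $\rho_0$ be this maximum. Then
\[
 \bigl(1-(1-1/k)^k\bigr)\rho_0\le\Rev^{\PALM}(S^0)\le\rho\le\rho_0 .
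\]
Without constraints, the best revenue-ordered assortment earns at least $\bigl(1-(1-1/k)^k\bigr)\rho$, and this constant is tight for every $k$.
\end{proposition}

\begin{proof}
The products in \eqref{eq:rev} are at most one, so $\rho\le\rho_0$. Assume $\rho_0>0$. We have $\sum_{g\in S^0}u_g(r_g-\rho_0)=z\rho_0$. No term of this sum is negative, since deleting the corresponding product would raise the MNL revenue.

Fix an order and relabel the levels so that it is $1,\dots,k$. For $S^0$, put $q_i=x_i/D$, $q_0=z/D$ and $c_i=\prod_{1\le h<i}(1-q_h)\ge c_k$. By \eqref{eq:telescope}, the revenue under this order is
\begin{align*}
 \rho_0\bigl(1-c_k(1-q_k)\bigr)+\sum_{i=1}^kc_i\,\frac{a(S_i^0)-\rho_0x_i}{D}
 &\ge\rho_0\bigl(1-c_k(1-q_k-q_0)\bigr)\\
 &=\rho_0\Bigl(1-\Bigl(\sum_{h=1}^{k-1}q_h\Bigr)\prod_{h=1}^{k-1}(1-q_h)\Bigr).
\end{align*}
The subtracted term is a product of $k$ nonnegative factors with sum $k-1$. By the AM--GM inequality it is at most $(1-1/k)^k$. Averaging over orders gives the first claim.

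Without constraints, $S^0=\{g:r_g\ge\rho_0\}$ is MNL-optimal and revenue-ordered. For tightness, let $z=0$ and place one product with $u_g=r_g=1$ in each level. A single product earns $1$. The only nonempty revenue-ordered assortment is $X$, and it earns $1-(1-1/k)^k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fptas}}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Delete the products that are infeasible on their own, and any levels left empty. Let the order be $1,\dots,k$. If $z=0$, a single product of largest revenue is optimal, so assume $z>0$. Let $\rho_1$ be the best revenue of a one-product assortment; we may assume $\rho_1>0$. The MNL revenue is subadditive in $S$. Together with Proposition~\ref{prop:mnl}, this gives
\[
 \rho_1\le\rho\le\rho_0\le\min\{2\rho,\ n\rho_1\}.
\]
Put $\alpha=1/\lceil24/\varepsilon\rceil$ and $\kappa=\alpha/n$.

\emph{Guessing the denominator.} Try all values $\hat D=b(1+\alpha)^s$, where $b\in\{z\}\cup\{u_g:g\in X\}$ and $s$ is an integer with $0\le s\le\lceil\log_{1+\alpha}(n+1)\rceil$. For each guess, round $u_g/\hat D$ down to a multiple $\hat q_g$ of $\kappa$, and round $u_gr_g/\hat D$ down to a multiple $\hat a_g$ of $\kappa\rho_1$. Extend $\hat q$ and $\hat a$ additively to sets. Call $S$ \emph{consistent} with $\hat D$ if
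\[
 1-2\alpha\le z/\hat D+\hat q(S)\le1 .
\]
For every assortment, some guess satisfies $D\le\hat D\le(1+\alpha)D$, and the assortment is consistent with that guess. Conversely, consistency implies $|D/\hat D-1|\le2\alpha$.

\emph{Rounded revenue.} The \emph{score} of a consistent assortment is the number $\hat V_1$ defined by
\begin{equation}\label{eq:score}
 \hat V_{k+1}=0,\qquad
 \hat V_i=\hat a(S_i)+\kappa\rho_1\Bigl\lfloor\frac{(1-\hat q(S_i))\hat V_{i+1}}{\kappa\rho_1}\Bigr\rfloor .
\end{equation}
Let $S$ be feasible and consistent. Then $a(S)/D\le\rho_0$, and
\[
 \sum_i\Bigl|\frac{x_i}{D}-\hat q(S_i)\Bigr|\le3\alpha,\qquad
 \sum_i\Bigl|\frac{a(S_i)}{D}-\hat a(S_i)\Bigr|\le2\alpha\rho_0+\alpha\rho_1 .
\]
By the first bound, $\prod_{h<i}(1-x_h/D)$ and $\prod_{h<i}(1-\hat q(S_h))$ differ by at most $3\alpha$, since all factors lie in $[0,1]$. The floors in \eqref{eq:score} cost at most $k\kappa\rho_1\le\alpha\rho_1$ in total. Hence
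\[
 |\hat V_1-\Rev^{\PALM}(S)|\le5\alpha\rho_0+2\alpha\rho_1\le12\alpha\rho .
\]
A feasible consistent assortment of largest score, over all guesses, therefore earns at least $(1-24\alpha)\rho\ge(1-\varepsilon)\rho$.

\emph{Maximizing the score.} Fix a guess. A feasible consistent $S$ has $\hat q(S)\le1$ and $\hat V_i\le\hat a(S)\le2n\rho_1$. So it suffices to consider triples made of an integer in $[0,n]$, a multiple of $\kappa$ in $[0,1]$, and a multiple of $\kappa\rho_1$ in $[0,2n\rho_1]$. There are $O(n^4/\alpha^2)$ such triples.

For each level $i$ and each attainable triple $(|T|,\hat q(T),\hat a(T))$, the usual knapsack recursion finds a set $T\subseteq X_i$ of least total size. Next, for $i=k,\dots,1$, we store a set $T\subseteq X_i\cup\dots\cup X_k$ of least total size for each attainable triple $(|T|,\hat q(T),\hat V_i)$. By \eqref{eq:score}, this triple is determined by the triples of $T\cap X_i$ and $T\setminus X_i$. Thus each table is obtained by trying all pairs of entries from two earlier tables. In the last table, we choose a feasible consistent entry of largest score. All of this takes polynomial time.

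Without constraints, Theorem~\ref{thm:main} allows us to consider only the at most $|X_i|+1$ threshold subsets of level $i$. Since \eqref{eq:score} is nondecreasing in $\hat V_{i+1}$, it is enough to keep the largest $\hat V_i$ for each value of $\hat q(T)$. This takes $O(n^2/\alpha)$ operations for each of the $O(n\alpha^{-1}\log(n+1))$ guesses.
\end{proof}

\section{Concluding remarks and future research}\label{sec:conclusion}

The threshold structure found by \citet{FBV} and \citet{BST} does not depend on consumers sharing a perception order. Under constraints it persists in terms of the adjusted revenues $u_g(r_g-\tau_i)$. Choosing the thresholds is nevertheless NP-hard, and under the ETH enumeration is optimal up to a constant factor in the exponent. For the PALM, the optimum can be approximated to any accuracy in fully polynomial time.

Two questions remain open. First, our consumers agree on the partition into levels, and the proof uses this through the common no-purchase probability. We do not know whether the refinement is exact when each consumer also has her own partition. Second, for the unconstrained mixed PALM we have a $(1-1/\mathrm{e})$-approximation and have excluded an FPTAS, but we do not know whether a polynomial-time approximation scheme exists.

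\end{document}
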